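# Size-Extensive Generative Configuration Recovery for Quantum-Centric Supercomputing

Claude

*Autonomous unpublished manuscript*

## Abstract

Sample-based quantum diagonalization (SQD) draws electronic configurations from a quantum processor and diagonalizes the Hamiltonian among them classically. Generative recovery schemes such as PIGen-SQD shrink this space considerably, but an explicit list of determinants must still grow exponentially with the number of correlated fragments. In this work we remove that growth, with proof, for $n$ weakly coupled gapped fragments of arbitrary internal correlation and geometry. Noisy samples select $K$ configurations on each fragment. A branching process then generates the inter-fragment correlation to all orders. It gives a bounded, unbiased estimator of the lowest energy in the $K^n$-dimensional product space, at an expected cost of $O(K^2)$ operations per draw. If each fragment's distribution is concentrated, then at fixed error per fragment neither $K$ nor the number of draws depends on $n$, and the shot count grows as $\log n$. For strongly correlated fragments, every determinant selection in the same orbitals needs at least $e^{n/2}$ determinants. With a noiseless processor that holds one fragment, the concentration assumption can be dropped. All results are analytical.

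## I. Introduction

Ground-state energies of strongly correlated electrons are a central target of quantum computing. Quantum-centric supercomputing approaches them by letting the quantum device propose determinants and leaving the diagonalization to a classical machine [1,2]. The dimension of that diagonalization is the main bottleneck. Patra et al. [3] introduced PIGen-SQD, which seeds a restricted Boltzmann machine with hardware samples and perturbatively selected determinants. They report reductions in dimension of up to 90%, together with better energies. Later work makes the generator transferable between Hamiltonians [4].

These methods all end with a list of determinants. The available convergence theorems for Krylov-based SQD [5] and for sparse classical iterations [6,7] likewise assume that the whole ground state is concentrated on a short list. This assumption fails in extended systems, even when every fragment is concentrated.

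Fragment methods respond by approximating the coupling through an embedding [8] or a mean field [9]. The closest work is that of Sugimoto et al. [10]. They split the sampled bitstrings into fragments, form the product of the fragment sets, and treat it with the density matrix renormalization group. We adopt their product space. Two questions then arise: how accurate is it, and can its lowest energy be found in guaranteed polynomial time?

In this work we answer both for weakly coupled fragments, in any geometry and with any summable interactions. The main ingredient is a generator that samples the solution of the Kirkwood–Thomas equations [11–13], which in chemical terms are block-correlated coupled-cluster equations [14]. Stochastic treatment of linked cluster equations [15], branching representations of nonlinear equations [16], and randomized cluster expansions at positive temperature [17,18] are earlier ideas. Our contribution is a zero-temperature estimator with bounded weights that handles only single-fragment vectors, together with the resulting guarantee for SQD.

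Section II fixes the setting and Sec. III constructs the method. Section IV counts its cost. Section V proves the main theorem and compares it with earlier results.

## II. Brief Overview of Fragment-Resolved Diagonalization

Divide the spin orbitals into $n$ fragments of at most $m$ orbitals each, and write

$$H=\sum_iH_i+V,\qquad V=\sum_{\alpha=1}^{L}v_\alpha O_\alpha,\qquad O_\alpha=\prod_{j\in X_\alpha}A_{\alpha j}.\tag{1}$$

Here $H_i$ is an even Hermitian operator on fragment $i$, and $k_\alpha=|X_\alpha|$ lies between 2 and 4. Each $A_{\alpha j}$ acts on fragment $j$, has definite fermion parity, and has norm at most one. Each $O_\alpha$ is even, and the list of terms is closed under adjoints. Every molecular Hamiltonian has this form, including its charge-transfer terms. Spin systems are the case in which all operators are even.

We work in Fock space, with any chemical potential included in the $H_i$. Let $E_0$ be the ground energy, $\psi$ a normalized ground state, and $\Lambda$ the largest spectral width of an $H_i$. The coupling per fragment is

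$$J=\max_i\sum_{\alpha:\,i\in X_\alpha}(7/4)^{k_\alpha}|v_\alpha|.\tag{2}$$

We take $J>0$. Since $k_\alpha\ge2$,

$$\sum_{\alpha:\,i\in X_\alpha}|v_\alpha|\le J/3,\qquad B:=\sum_\alpha|v_\alpha|\le nJ/6.\tag{3}$$

For a set $D$ of determinants, $E(D)$ is the lowest eigenvalue of $H$ projected onto their span. Given sets $S_i$ of fragment configurations, put $S=S_1\times\dots\times S_n$. Let $P_i$ project fragment $i$ onto $S_i$, and define $Q_i=1-P_i$ and the missed weight $w_i=\|Q_i\psi\|^2$.

We use two hypotheses.

**(W) Weak coupling.** Each $H_i$ has a nondegenerate ground state $\Phi_i$ with gap at least $\Delta$, and $J\le\Delta/14$.

**(C) Local concentration at level $w$.** Let $p_i$ and $q_i$ be the marginals on fragment $i$ of the Born distribution of $\psi$ and of the hardware distribution. For each $i$ there is a set $C_i$ of at most $K_*$ configurations with $p_i(C_i)\ge1-w/2$ and $q_i\ge\gamma p_i$ on $C_i$. Shots are independent.

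Global concentration on $K_*$ determinants implies the concentration in (C), by restriction. The factor $\gamma$ accounts for imperfect preparation and noise. Independent bit flips at rate $\nu$ give $\gamma=(1-\nu)^m$, although a whole bitstring survives only with probability $(1-\nu)^{nm}$.

## III. Size-Extensive Configuration Recovery

### A. Fragment Subspaces from Noisy Samples

Set $K=4K_*/(\gamma w)$. Let $S_i$ contain the configurations seen on fragment $i$ in at least a fraction $1/K$ of the shots, so that $|S_i|\le K$.

**Lemma 1.** Under (C), $N_{\rm shots}\ge4K\ln(nK_*/\eta)$ shots give $w_i\le w$ for all $i$ with probability at least $1-\eta$.

*Proof.* A configuration in $C_i$ with $p_i\ge w/(2K_*)$ has expected count $\mu\ge2N_{\rm shots}/K$. By the Chernoff bound it is rejected with probability at most $e^{-\mu/8}\le\eta/(nK_*)$. Take a union bound. All other configurations have total weight at most $w$. ∎

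The usual error estimate multiplies the full spectral width by the globally missed weight (see, e.g., [19]). It is uninformative once that weight approaches one. We need a local estimate instead.

**Lemma 2.** For any nonempty sets $S_i$, with no gap assumption and with $g=\Lambda+J$,

$$0\le E(S)-E_0\le g\sum_iw_i\left(35+16\ln\frac1{w_i}\right).$$

The proof is in Appendix A.

**Lemma 3.** Under (W), if $w_i\le\Delta/(50\Lambda)$, then $H_i$ projected onto $S_i$ has a nondegenerate ground state with gap at least $6\Delta/7$. The same holds for every superset of $S_i$.

*Proof.* Let $G\ge0$ be $H_i$ minus its ground energy. Resetting fragment $i$ to $\Phi_i$ cannot lower the energy of $\psi$. By (3), this gives $\langle\psi|G|\psi\rangle\le2J/3\le\Delta/21$. Hence

$$\frac{\|G^{1/2}P_i\psi\|^2}{\|P_i\psi\|^2}\le\frac{\big(\sqrt{\Delta/21}+\sqrt{\Lambda w_i}\big)^2}{1-w_i}<\frac\Delta7,$$

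where we used $w_i\le1/50$. So the lowest projected eigenvalue of $G$ is below $\Delta/7$. The second is at least $\Delta$ by interlacing. Both statements persist when $S_i$ is enlarged. ∎

### B. Many-Body Equations in the Product Space

In the rest of Sec. III, all operators are projected onto $S$. This preserves the form (1) and the norm bounds. Let $e_i$ and $\Omega_i$ be the ground energy and ground state of the projected $H_i$. Put $h_i=H_i-e_i$, $H_0=\sum_ih_i$ and $\Omega=\bigotimes_i\Omega_i$. We assume only that

$$h_i\ge\Delta'\ \text{ on }\ \Omega_i^\perp,\qquad J\le\Delta'/12.\tag{4}$$

Let $\Pi_M$ project onto the states in which exactly the fragments in $M$ are excited. A *creation operator on $M\ne\emptyset$* is a linear combination of products $\prod_{j\in M}|\varphi_j\rangle\langle\Omega_j|$, where each $\varphi_j\perp\Omega_j$ has definite parity. Three properties follow from this definition.

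1. The map $t\mapsto t\Omega$ is a norm-preserving bijection from creation operators on $M$ to the range of $\Pi_M$.
2. Creation operators on intersecting sets multiply to zero. An even creation operator commutes with every creation operator.
3. The commutator $[H_0,t]$ is again a creation operator on $M$.

Let $T=\sum_Mt_M$ be a sum of even creation operators. For $j\in X_\alpha$, let $T_j$ collect the $t_M$ with $\min(M\cap X_\alpha)=j$. Then $T_j^2=0$, and the terms disjoint from $X_\alpha$ commute with $O_\alpha$. Therefore

$$e^{-T}O_\alpha e^{T}=\prod_{j\in X_\alpha}(1-T_j)\;O_\alpha\prod_{j\in X_\alpha}(1+T_j).\tag{5}$$

We call the $2k_\alpha$ brackets the left and right *slots*. The Kirkwood–Thomas equations are $T=F(T)$, where

$$F(T)_M\,\Omega=-H_0^{-1}\Pi_M\,e^{-T}Ve^{T}\Omega.\tag{6}$$

### C. Generative Reconstruction by a Branching Process

Set

$$s=\frac{6J}{5\Delta'}\le\frac1{10},\qquad\pi_\alpha=\frac{(7/4)^{k_\alpha}|v_\alpha|}{J}.$$

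The routine $\mathrm{Draw}(j)$ returns a term $\alpha$ with $j\in X_\alpha$ with probability $\pi_\alpha$, and fails with the remaining probability.

The generator $\mathrm{Gen}(i)$ returns either zero or a pair $(M,u)$. In a pair, $i\in M$ and $u$ is an even creation operator on $M$ consisting of a single product. A call returns zero if any of its steps fails or any call it makes returns zero.

1. **Choice of coupling.** With probability $(1+s)/(1+3s)$, set $\alpha=\mathrm{Draw}(i)$. This is the *direct* case. Otherwise, in the *indirect* case, call $(M_0,u_0)=\mathrm{Gen}(i)$, choose $j_0$ uniformly in $M_0$, and set $\alpha=\mathrm{Draw}(j_0)$. In that case fail unless $i\notin X_\alpha$ and $j_0=\min(M_0\cap X_\alpha)$. Write $k=k_\alpha$.

2. **Filling the slots.** In the indirect case, place $u_0$ in one of the two slots of $j_0$, chosen by a fair coin. Fill the other slots independently. A slot of $j$ receives the identity with probability $1/(1+s)$. Otherwise call $(M',u')=\mathrm{Gen}(j)$, fail unless $j=\min(M'\cap X_\alpha)$, and insert $u'/|M'|$. A creation operator in a left slot carries a minus sign.

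3. **Selection of a sector.** Form
$$y=(1+3s)(1+s)^{2k-1}\frac{v_\alpha}{\pi_\alpha}\,(\text{left slots})\,O_\alpha\,(\text{right slots})\,\Omega.$$
Fail if $y=0$. Otherwise $y$ is a product vector, with a sign obtained by reordering the odd factors. Each factor outside $X_\alpha$ is parallel or orthogonal to $\Omega_j$. For each $j\in X_\alpha$, split the factor into its parallel and orthogonal parts. Keep one with probability proportional to its norm, and divide it by that probability. The result $y'$ lies in the range of a single $\Pi_M$. Fail if $i\notin M$.

4. **Propagation.** Draw $\tau$ from the exponential distribution with rate $\Delta'|M|$. Return $(M,u)$, where
$$u\,\Omega=-\frac1{s\Delta'}\prod_{j\in M}e^{-\tau(h_j-\Delta')}\,y'.$$

Step 4 replaces the many-fragment energy denominator by a product of single-fragment propagators. As a result, no vector longer than $K$ is ever stored.

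**Lemma 4.** The total number $Z$ of calls made in one run of $\mathrm{Gen}(i)$ satisfies $\Pr(Z>z)\le e^{-z/450}$ for integers $z\ge1$. Every output has $\|u\|\le1$. There is a solution $T$ of $T=F(T)$ such that, for every $i$ and every $M\ni i$,

$$\mathbb E\big[u\,\mathbf 1(\text{output set}=M)\big]=|M|\,t_M/s.\tag{7}$$

*Proof. Size.* For each call, toss in advance one coin of bias $2s/(1+3s)$ for step 1 and eight coins of bias $s/(1+s)$ for step 2. The call tree is then contained in a Galton–Watson tree with mean offspring at most $2/13+8/11<0.9$. If $Z>z$, the first $9z$ coins contain at least $z$ successes. Hoeffding's inequality gives the stated tail.

*Norm.* Suppose the outputs of the child calls have norm at most one. Then $\|y\|\le(1+3s)(1+s)^{2k-1}(4/7)^kJ$. Each split in step 3 increases the norm by a factor of at most $\sqrt2$. Since $\sqrt2(1+s)^2\le7/4$,

$$\|y'\|\le\frac{1+3s}{1+s}J\le\frac65J=s\Delta'.$$

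The propagators are contractions on excited factors, so $\|u\|\le1$.

*Mean.* Let $\mathrm{Gen}_0$ return zero, and let $\mathrm{Gen}_{d+1}$ use $\mathrm{Gen}_d$ for its recursive calls. Put $T^{(0)}=0$ and $T^{(d+1)}=F(T^{(d)})$. We show by induction that $\mathrm{Gen}_d$ satisfies (7) with $T^{(d)}$.

Assume this for $d$, write $T=T^{(d)}$, and count failures as zero. An independently filled slot of $j$ has mean $(1\pm T_j)/(1+s)$. By (5), the direct case contributes to $\mathbb Ey$ exactly

$$\sum_{\alpha:\,i\in X_\alpha}v_\alpha\,e^{-T}O_\alpha e^{T}\Omega.$$

In the indirect case, the uniform choice of $j_0$ cancels the factor $|M_0|$ in (7). The remaining prefactors multiply to

$$\frac{2s}{1+3s}\cdot\frac1s\cdot\frac12\cdot(1+3s)=1.$$

This case therefore contributes a sum over terms with $i\notin X_\alpha$ and over slots. Each summand is $v_\alpha$ times (5) applied to $\Omega$, with the chosen slot replaced by those of its terms $\pm t_{M_0}$ that have $i\in M_0$.

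When $i\notin X_\alpha$, a monomial of (5) leaves fragment $i$ excited only if exactly one of its creation operators contains $i$. Two such operators give zero. Every relevant monomial is thus counted once, and

$$\Pi_M\,\mathbb Ey=\Pi_M\,e^{-T}Ve^{T}\Omega\qquad\text{for all }M\ni i.$$

The splitting in step 3 is unbiased. On the range of $\Pi_M$, the propagator in step 4 has mean $\Delta'|M|H_0^{-1}$. This proves (7) for $d+1$.

Finally, $\mathrm{Gen}_d$ agrees with $\mathrm{Gen}$ whenever the call tree has depth below $d$. By bounded convergence, $T^{(d)}$ converges to some $T$ satisfying (7). Continuity of $F$ gives $T=F(T)$. ∎

The equations can have many solutions, so we must check that this one is the ground state. The argument adapts the gap lemma of [13] to a norm that does not depend on the fragment dimension.

**Lemma 5.** The vector $e^T\Omega$ is the ground state of $H_0+V$. Its energy is $\mathcal E=\langle\Omega|Ve^T|\Omega\rangle$, and the gap above it is at least $\Delta'-2J$.

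*Proof.* Properties 2 and 3 give $e^{-T}H_0e^T=H_0+[H_0,T]$. So $T=F(T)$ says that $\bar H=e^{-T}(H_0+V-\mathcal E)e^T$ annihilates $\Omega$. The other eigenvalues of $\bar H$ are those of its compression to $\Omega^\perp$, and they are real.

Let $z$ be one of them, with eigenvector $b\Omega$, where $b=\sum_Mb_M$ is a sum of creation operators. Since $b$ commutes with $T$ and with $[H_0,T]$,

$$\bar Hb\Omega=[\bar H,b]\Omega=H_0b\Omega+e^{-T}[V,b]e^T\Omega.\tag{8}$$

Define $\|\chi\|_1=\sum_M\|\Pi_M\chi\|$. The commutator $[O_\alpha,b_M]$ vanishes unless $M$ meets $X_\alpha$, and (5) also holds with this commutator in place of $O_\alpha$. Each resulting monomial, applied to $\Omega$, has a fixed set of excited fragments outside $X_\alpha$. It therefore occupies at most $2^{k_\alpha}$ sectors.

Equation (7) implies $\sum_{M\ni j}\|t_M\|\le s$. Together with Cauchy–Schwarz, this gives

$$\big\|e^{-T}[O_\alpha,b_M]e^T\Omega\big\|_1\le2\cdot2^{k_\alpha/2}(1+s)^{2k_\alpha}\|b_M\|\le2(7/4)^{k_\alpha}\|b_M\|.$$

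Sum over the terms that meet $M$ and insert the result in (8):

$$\sum_M(\Delta'|M|-z)\|b_M\|\le2J\sum_M|M|\,\|b_M\|.$$

This is impossible if $z<\Delta'-2J$. ∎

To estimate the energy, draw $\alpha$ with probability $|v_\alpha|/B$. For each $j\in X_\alpha$, independently call $(M,u)=\mathrm{Gen}(j)$. Set $U_j=su/|M|$ if the output is nonzero and $j=\min(M\cap X_\alpha)$, and set $U_j=0$ otherwise. Define

$$Y=\mathrm{Re}\left[B\frac{v_\alpha}{|v_\alpha|}\Big\langle\Omega\Big|O_\alpha\Big(\prod_{j\in X_\alpha}(1+U_j)-1\Big)\Big|\Omega\Big\rangle\right].\tag{9}$$

**Theorem 1 (product-space solver).** Under (4),

$$E(S)=\sum_ie_i+\langle\Omega|V|\Omega\rangle+\mathbb EY,\qquad|Y|\le nJ^2/\Delta'.$$

*Proof.* By (7), $\mathbb EU_j=T_j$. Since $\langle\Omega|T=0$, Eq. (5) gives $\langle\Omega|O_\alpha e^T|\Omega\rangle=\langle\Omega|O_\alpha\prod_j(1+T_j)|\Omega\rangle$. Independence and Lemma 5 yield the identity. For the bound, (3) gives

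$$|Y|\le B\big((1+s)^4-1\big)\le\frac{nJ}{6}\cdot4.65\,s<\frac{nJ^2}{\Delta'}.\qquad∎$$

The complete workflow has three steps.

1. **Sampling:** measure the hardware state and form the sets $S_i$.
2. **Fragment diagonalization:** diagonalize each projected $H_i$ and check (4).
3. **Generative reconstruction:** average independent draws of $Y$ and add $\sum_ie_i+\langle\Omega|V|\Omega\rangle$.

## IV. Computational Details

No numerical experiments were performed. We count exact arithmetic operations, charging $O(K^3)$ for a dense diagonalization and one operation per projected matrix element. Evaluating such an element from molecular integrals costs a further factor polynomial in $m$.

**Preprocessing:** Counting the samples costs $O(nN_{\rm shots})$. The fragment diagonalizations cost $O(nK^3)$, and $\langle\Omega|V|\Omega\rangle$ costs $O(LK^2)$. Alias tables of total size $O(L)$ let us draw each coupling in constant time.

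**Generation:** Fragment vectors are stored in the eigenbasis of $h_j$. A tree of $Z$ calls touches at most $4Z$ fragments. Each call needs $O(1)$ matrix–vector products, $O(ZK)$ operations for propagation, and $O(Z^2)$ for signs. By Lemma 4, all moments of $Z$ are bounded by absolute constants. One draw of $Y$ therefore costs $O(K^2)$ in expectation, independently of $n$ and of the interaction range.

## V. Results and Discussion

### A. Accuracy and Cost of the Full Workflow

**Theorem 2 (main result).** Assume (W). Fix a total error $\varepsilon$ and a failure probability $\eta$, and put $\delta=\varepsilon/n$. Choose $w\le\Delta/(50\Lambda)$ with

$$(\Lambda+J)\,w\left(35+16\ln\frac1w\right)\le\frac\delta2,$$

and assume (C) at this level. Run the workflow with

$$K=\frac{4K_*}{\gamma w},\qquad N_{\rm shots}=\left\lceil4K\ln\frac{2nK_*}\eta\right\rceil,\qquad N_{\rm draws}=\left\lceil\frac{11J^4}{\Delta^2\delta^2}\ln\frac4\eta\right\rceil.$$

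With probability at least $1-\eta$, the output is within $\varepsilon$ of $E_0$. No matrix of dimension above $K$ is diagonalized, and the expected classical cost is

$$O\big(nN_{\rm shots}+nK^3+LK^2+N_{\rm draws}K^2\big).$$

*Proof.* By Lemma 1, all $w_i\le w$ with probability at least $1-\eta/2$. Condition on this event. The function $x(35+16\ln(1/x))$ increases on $(0,1]$, so Lemma 2 gives $0\le E(S)-E_0\le\varepsilon/2$.

Lemma 3 gives (4) with $\Delta'=6\Delta/7$. By Theorem 1 and Hoeffding's inequality, the statistical error exceeds $\varepsilon/2$ with probability at most

$$2\exp\!\left(-\frac{N_{\rm draws}\,\delta^2\Delta'^2}{8J^4}\right)\le\frac\eta2.$$

The cost was counted in Sec. IV. ∎

At fixed $\delta$ and fixed fragment parameters, $K$ and $N_{\rm draws}$ do not depend on $n$. At fixed total error, such as chemical accuracy, the cost is polynomial whenever $K_*$ and $1/\gamma$ are polynomial in $m$ and $1/w$.

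### B. Comparison with Determinant Selection

Let $D$ be the output of any selection method, PIGen-SQD included, in the same orbitals. Take $S_i$ to be the restrictions of its determinants to fragment $i$. Then $D\subseteq S$, so

$$|S_i|\le|D|,\qquad E_0\le E(S)\le E(D).$$

Whenever the check (4) passes, Theorem 1 therefore estimates an energy at least as good as $E(D)$, with no larger diagonalization. Under the hypotheses of Theorem 2, Lemma 3 ensures that the check passes once the sampled sets are merged in.

In the other direction, determinant selection can be exponentially worse. The next statement quantifies the familiar lack of size consistency of truncated configuration interaction.

**Proposition 1.** Assume (W), and suppose that no determinant carries more than half the weight of any $\Phi_i$. Then every $D$ with $E(D)\le E_0+n\Delta/42$ has $|D|\ge e^{n/2}$.

*Proof.* Let $\chi$ attain $E(D)$, and put $\hat N=\sum_i(1-|\Phi_i\rangle\langle\Phi_i|)$. Comparison with $\bigotimes_i\Phi_i$ and (3) give

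$$\Delta\langle\chi|\hat N|\chi\rangle\le n\Delta/42+2\|V\|\le n\Delta/21.$$

For $0<z<1$, each diagonal element of $z^{\hat N}$ is at most $((1+z)/2)^n$. Jensen's inequality and positivity then give

$$z^{n/21}\le\langle\chi|z^{\hat N}|\chi\rangle\le|D|\left(\frac{1+z}2\right)^n.$$

Taking $z=1/20$ yields $|D|\ge e^{0.501n}$. ∎

Weakly coupled half-filled Hubbard dimers in the site basis are a simple example. The bound holds however the determinants are found, so it also covers generators not yet devised and the sparse vectors of [5–7]. Theorem 2 reaches the same accuracy with a diagonalization dimension independent of $n$.

### C. Comparison with Weak-Coupling Algorithms

Bravyi, DiVincenzo and Loss [13] give a deterministic polynomial-time algorithm for qubits on a graph of bounded degree $d$. It requires two-qubit couplings of norm at most $2^{-18}\Delta/d$. Mann and Waite [20] treat weakly interacting systems at all temperatures by a cluster expansion. Such algorithms enumerate clusters of size $O(\log(n/\varepsilon))$. Direct evaluation of those clusters for fragments of dimension $K$ would cost $K^{O(\log(n/\varepsilon))}$, which is not polynomial.

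Theorem 1 has fixed exponents in $K$ and $1/\varepsilon$ and needs no degree bound, at the price of being randomized. It also enlarges the range of couplings. The Pauli coefficients of a two-qubit term have total modulus at most four times its norm. Condition (4) therefore admits couplings up to $\Delta/(147d)$, more than 1700 times the threshold of [13].

### D. Beyond Concentrated Fragments

The generator needs only single-fragment amplitudes, and a quantum processor can supply these directly.

**Corollary 1.** Assume (W), with $7/4$ replaced by $5/2$ in (2). Suppose that:

- the $H_i$ contain one- and two-body terms whose coefficients have total modulus at most $\lambda$;
- the $A_{\alpha j}$ are monomials in fermionic creation and annihilation operators;
- for each $i$, an $m$-qubit circuit of size at most $\ell$ prepares a state with overlap at least $\gamma_0$ with $\Phi_i$.

Then a classical computer and a noiseless quantum processor can estimate $E_0$ within $\varepsilon$ with probability at least $2/3$. The time is polynomial in $n$, $m$, $L$, $\ell$, $1/\gamma_0$, $\lambda/\Delta$ and $\lambda/\varepsilon$. The processor needs only $m$ qubits plus a number polylogarithmic in these parameters.

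The proof is in Appendix B. Neither hypothesis (C) nor samples of the coupled ground state are needed. Splitting couplings into products of fragment operators also underlies perturbative quantum simulation [21], whose overhead is exponential in the total coupling times the evolution time. Here the total coupling may grow linearly with $n$.

## VI. Conclusion and Future Outlook

For weakly coupled gapped fragments, we have replaced the learned generator of PIGen-SQD by a branching process whose mean solves the many-body equations exactly. The workflow has a proved error bound and polynomial cost. It is exponentially smaller than any determinant selection in the same fragment-local orbitals when the fragments are strongly correlated.

The result has limits. It gives no gain for a single strongly coupled fragment, such as the individual molecules studied in [3]. We have not tested the conservative condition (W) on real materials. Theorem 2 assumes hardware samples that satisfy (C), and it makes no claim of quantum advantage. Its output is a statistical estimate of a variational energy, so a single run is not a strict upper bound. Natural next steps are sparse propagators in place of dense fragment diagonalization and an extension to degenerate fragments.

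## Appendix A: Proof of Lemma 2

The lower bound is the variational principle. For the upper bound, shift each $H_i$ to have ground energy zero and group the terms by support. Then $H=\sum_XH_X$ with even Hermitian $H_X$, $|X|\le4$ and $\sum_{X\ni i}\|H_X\|\le g$.

Brackets denote expectations in $\psi$. Put $W=\sum_iw_i$ and $w_X=\sum_{i\in X}w_i$, so that $\sum_X\|H_X\|w_X\le gW$. Let $\Pi_X^r$ project onto the states in which exactly $r$ fragments of $X$ lie outside their sets. Write $P_X=\Pi_X^0$, and note that $\langle1-P_X\rangle\le w_X$. Define

$$x_r=-\sum_X\mathrm{Re}\langle\Pi_X^rH_XP_X\rangle\quad(r\ge1),\qquad D_i=\langle Q_i(H-E_0)Q_i\rangle.$$

**One fragment.** We use the commutator method of [22]. After $l$ commutators with $H$, each term arising from $Q_i$ is supported on at most $1+3l$ fragments. Hence

$$\|e^{\beta H}Q_ie^{-\beta H}\|\le\sum_{r\ge0}\frac{\beta^r}{r!}\prod_{l<r}2g(1+3l)=(1-6g\beta)^{-1/3}.$$

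At $\beta=1/(8g)$, the square of this bound is $4^{2/3}<e$. Jensen's inequality gives

$$w_ie^{2\beta D_i/w_i}\le\|e^{\beta(H-E_0)}Q_i\psi\|^2\le e.$$

Thus

$$D_i\le4g\,w_i\ln(e/w_i).\tag{A1}$$

**A trial state.** Fix a configuration $a_i\in S_i$. On each fragment, apply the channel with Kraus operators $P_i$ and $|a_i\rangle\langle y|$ for $y\notin S_i$. The output is supported on $S$.

The Kraus operators have definite parity, so those outside $X$ drop out of the expectation of $H_X$. That expectation is at most $\langle P_XH_XP_X\rangle+\|H_X\|w_X$. Expanding $\langle P_XH_XP_X\rangle-\langle H_X\rangle$ gives

$$E(S)-E_0\le2\sum_rx_r+2gW.\tag{A2}$$

**Positivity.** Let $U_\theta=\exp(\mathrm i\theta\sum_jQ_j)$. Averaging the energies of $U_{\pm\theta}\psi$ and subtracting $E_0$ gives

$$-\sum_X\sum_{r,r'}\big(1-\cos(r-r')\theta\big)\langle\Pi_X^rH_X\Pi_X^{r'}\rangle\ge0.$$

Multiply by the nonnegative weight $2/(1-\cos\theta)-1$ and average over $\theta$. For an integer $d\ne0$, the Fejér identity turns $1-\cos d\theta$ into $2|d|-1$.

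The terms with $r=0$ or $r'=0$ contribute $2\sum_r(2r-1)x_r$. On $r,r'\in\{1,\dots,4\}$, the off-diagonal weights $2|r-r'|-1$ have row sums at most 9. The remaining terms therefore have modulus at most $9gW$, and

$$2\sum_rx_r\le4\sum_rr\,x_r+9gW.\tag{A3}$$

**Summation.** Since $(H-E_0)\psi=0$, we have $D_i=-\sum_{X\ni i}\mathrm{Re}\langle Q_iH_XP_i\rangle$. Replacing $P_i$ by $P_X$ changes a term by at most $\|H_X\|\sqrt{w_iw_X}$. Also $\sum_{i\in X}\sqrt{w_i}\le2\sqrt{w_X}$ and $\sum_{i\in X}Q_i=\sum_rr\,\Pi_X^r$. It follows that

$$\sum_rr\,x_r\le\sum_iD_i+2gW.\tag{A4}$$

Equations (A2)–(A4) give $E(S)-E_0\le4\sum_iD_i+19gW$. Inserting (A1) completes the proof. ∎

## Appendix B: Proof of Corollary 1

Take $S_i$ to contain all configurations, so that $\Omega_i=\Phi_i$ and $\Delta'=\Delta$. Use $5/2$ in place of $7/4$ in $\pi_\alpha$. In step 3, choose each part by a fair coin and multiply it by 2, and test for $y=0$ only through overlapping supports. Since $2(1+s)^2\le5/2$, Lemmas 4 and 5 and Theorem 1 still hold.

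No random choice now depends on a vector, so the generator can run symbolically. By induction, each output is a known scalar of modulus at most one times a product of operators $C_j|\Omega_j\rangle\langle\Omega_j|$. Each $C_j$ is a word in the contractions

$$A_{\alpha j},\qquad|\Omega_j\rangle\langle\Omega_j|,\qquad1-|\Omega_j\rangle\langle\Omega_j|,\qquad(1-|\Omega_j\rangle\langle\Omega_j|)\,e^{-\tau(h_j-\Delta)}.$$

The fermionic signs are determined by the parities of the $A_{\alpha j}$. Thus $Y$ is the real part of a sum of at most 15 products of amplitudes $\langle\Omega_j|C_j|\Omega_j\rangle$. The coefficients are known and have modulus at most $B$, and each product contains $O(Z^2)$ letters. With probability at least $0.9$, every $Z$ and every $\tau\Delta$ in all draws is $O(1+\log N_{\rm draws})$.

We use two published results.

- Given a block encoding with normalization $O(\lambda)$, gap $\Delta$ and overlap $\gamma_0$, the ground energy can be found within $\xi\lambda$ and the ground state prepared within $\xi$. The cost is polynomial in $\lambda/\Delta$, $1/\gamma_0$ and $1/\xi$, with logarithmically many extra qubits [23].
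- A real even polynomial of degree $d$, bounded by one on $[-1,1]$, can be applied to a block-encoded Hermitian operator with normalization one, using $d$ queries and $O(1)$ extra qubits [24].

Each monomial $A_{\alpha j}$ has a block encoding of normalization one. Every other letter equals $f(h_j)$ for a real function with $|f|\le1$ and Lipschitz constant $O(\tau+1/\Delta)$, obtained by interpolating linearly across the gap. Shift and rescale $H_j$ so that its spectrum lies in $[0,1]$, and extend the function evenly. Jackson's theorem and the two results above then implement each letter to any inverse-polynomial accuracy in polynomial time.

Hadamard tests estimate each amplitude to such accuracy. All letters and amplitudes have norm at most one, so the errors in a product add. The same tests give $\langle\Omega|V|\Omega\rangle$, and [23] gives the $e_i$. Choose the accuracies so that these errors total at most $\varepsilon/2$, and suppress failures by repetition. Hoeffding's inequality bounds the remaining error as in Theorem 2. Each test acts on one fragment, with $O(\log m)$ ancillas per letter. ∎
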